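\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Determining time-dependent metrics by Gaussian beams]{Determining time-dependent metrics from the Schr\"odinger scattering map by Gaussian beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

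\begin{abstract}
We give a short proof of Jia's theorem that, in the presence of a convex function, the scattering map of the time-dependent Schr\"odinger equation, known modulo compact operators, determines the metric up to a time-dependent diffeomorphism. The lens data are read off from one Gaussian beam for each geodesic, without any microlocal calculus. The same computation shows that the converse is false as originally stated. We prove the correct equivalence, in which the diffeomorphism must be generated by gradient vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting and the main results}

Let $g(t)$, $t\in\R$, be a smooth family of Riemannian metrics on $\R^n$, each of them non-trapping: every geodesic leaves every compact set. Let $V(t,z)$ be smooth and complex-valued. We fix $R,T>0$ and assume that $g$ is the Euclidean metric $g_0$ and $V=0$ whenever $|t|\ge T$ or $|z|\ge R$. With $D=-i\partial$ and with positive Laplacians, put
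\begin{equation}\label{eq:P}
P=D_t+\Delta_{g(t)}+V,\qquad P_0=D_t+\Delta_0 .
\end{equation}
A solution of $Pu=0$ with values in $L^2(\R^n)$ satisfies
\begin{equation}\label{eq:profile}
u(t,z)=(4\pi it)^{-n/2}e^{i|z|^2/4t}f_\pm\Big(\frac z{2t}\Big)+o_{L^2}(1),\qquad t\to\pm\infty,
\end{equation}
and the \emph{scattering map} is $S:f_-\mapsto f_+$. We compare two such operators $P_1,P_2$, with metrics $g_j$, potentials $V_j$ and scattering maps $S_j$.

\begin{definition}\label{def:convex}
The family $g$ \emph{admits a convex function} if, for some $0<r\le R$, we have $g=g_0$ for $|z|\ge r$ and there is a smooth $f$ on $[-T,T]\times\{|z|\le r\}$ with $\Hess_{g(t)}f(t,\cdot)>0$ for every $t$.

A diffeomorphism of $\R^{1+n}$ is \emph{admissible} if it has the form $\psi(t,z)=(t,\psi_t(z))$ and is the identity where $|t|\ge T$ or $|z|\ge R$. We write $g_1=\psi^*g_2$ if $g_1(t)=\psi_t^*g_2(t)$ for every $t$.
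\end{definition}

Our main purpose is to give a simple proof of the following result of Jia \cite[Theorem~1.3]{Jia}.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let one of $g_1,g_2$ admit a convex function. If $S_1-S_2$ is compact on $L^2(\R^n)$, then $g_1=\psi^*g_2$ for an admissible diffeomorphism $\psi$, and both families admit convex functions.
\end{thm}

In \cite{Jia} this is stated as an equivalence. \emph{The converse implication is false}: in Example~\ref{ex:counter} we have $g_2=g_0$, $g_1=\psi^*g_0$ and $V_1=V_2=0$, yet $S_1-S_2$ is not compact. That half of the statement therefore cannot be reproved, and we replace it by the exact condition.

\begin{thm}\label{thm:iff}
Let $n\ge3$, and let one of $g_1,g_2$ admit a convex function. Then $S_1-S_2$ is compact on $L^2(\R^n)$ if and only if $g_1=\psi^*g_2$ for an admissible $\psi$ such that
\begin{equation}\label{eq:gradient}
\partial_t\psi_t=\big(\nabla_{g_2(t)}\phi(t,\cdot)\big)\circ\psi_t
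\end{equation}
for some real $\phi\in C^\infty(\R^{1+n})$ that vanishes where $|t|\ge T$ or $|z|\ge R$.
\end{thm}

Apart from the solvability of the Cauchy problem, the proof of Theorem~\ref{thm:main} quotes one result, the lens rigidity theorem of Stefanov, Uhlmann and Vasy, which is also the last step in \cite{Jia}. The passage from the scattering map to the lens data, to which \cite{Jia} is devoted, is proved here from scratch.

\begin{remark}
The condition $n\ge3$ is implicit in \cite{Jia}, where it enters through the lens rigidity theorem. Here too it is needed only for the quoted geometric results, Theorems~\ref{thm:SUV} and~\ref{thm:PSUZ}. For $n=1$ these reduce to arc-length parametrization and the fundamental theorem of calculus, so both of our theorems hold. For $n=2$, our proof gives Theorem~\ref{thm:main} if one quotes instead the lens rigidity of non-trapping surfaces with strictly convex boundary from the preprints \cite{AL,Surf}. We have not checked those preprints and do not use them elsewhere.
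\end{remark}

\subsection{Strategy of the proof}

Fix a time $t_0$ and a geodesic of $g(t_0)$. We send along it a Gaussian of frequency $h^{-1}$ and width $h^{1/2}$, timed to arrive at $t_0$. It crosses the perturbation in time $O(h)$, and during that time the lowest order Gaussian beam is accurate to $O(h^{1/2})$. Before and after the crossing, the same formula is an \emph{exact} free solution, exponentially small on the perturbation. One formula thus describes the solution on all of $[-T,T]$.

The incoming Gaussians tend weakly to zero. If $S_1-S_2$ is compact, the two outgoing Gaussians must therefore agree asymptotically, and so their centres coincide. This gives the exit point, the exit direction and the length at once. In particular, a difference in length would separate the centres by a fixed distance, while the width tends to zero.

\subsection{Literature review}

The proof in \cite{Jia} starts from the theorem of Hassell and Jia \cite{HJ} that $S$ is a 1-cusp Fourier integral operator. It obtains the scattering relation from the canonical relation, and develops a second microlocalization to extract the sojourn times, and hence the lengths. We keep its reduction to lens rigidity but use no result of \cite{Jia} or \cite{HJ}.

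The beam construction is classical; see Hagedorn \cite{Hag}, Ralston \cite{Ral} and Combescure and Robert \cite{CR}. Testing a scattering operator on fast wave packets is the method of Enss and Weder \cite{EW}. The argument closest to ours is that of Nicoleau \cite{Nic}, for a time-independent metric and the semiclassical scattering matrix at fixed energy. He obtains the scattering relation from Ingremeau's theorem on Gaussian states \cite{Ing}, obtains the lengths by a first variation, and applies \cite{SUV}. Lens data are recovered from high frequency boundary measurements in \cite{CKSU,UZ}. In our setting the perturbation lasts only a finite time, so an energy estimate takes the place of stationary scattering theory.

The obstruction in Appendix~\ref{app:forward} is the familiar high velocity phase shift of a magnetic potential; see Arians \cite{Ari} and Eskin \cite{Esk}. Lemma~\ref{lem:local} is a weak form of local smoothing, proved by the escape function method of Doi \cite{Doi} and of Craig, Kappeler and Strauss \cite{CKS}.

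\section{Some preliminaries}

\subsection{Lens rigidity}

Let $B=\{|z|\le R+1\}$. All our metrics are Euclidean near $\partial B$ and outside $B$. Hence $\partial B$ is strictly convex, and a geodesic that leaves $B$ continues as a straight ray and never returns. The \emph{lens data} assign to each inward unit vector at $\partial B$ the exit point, the exit direction and the length in $B$ of the geodesic it generates.

\begin{thm}[{\cite[Theorem~8.1]{SUV}}]\label{thm:SUV}
Let $g,\hat g$ be metrics on a compact connected manifold $\Omega$ of dimension at least $3$, with boundary strictly convex for both. Suppose that there is a smooth function $F$ with $\Hess_gF>0$ and $\{F=0\}=\partial\Omega$. If $g$ and $\hat g$ have the same lens data, then $g=\psi^*\hat g$ for a diffeomorphism $\psi$ of $\Omega$ fixing $\partial\Omega$ pointwise.
\end{thm}

The function in Definition~\ref{def:convex} need not be constant on the boundary. The usual regularized maximum corrects this.

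\begin{lmm}\label{lem:convex}
If $g$ admits a convex function, there is a smooth $F$ on $[-T,T]\times B$ with $\Hess_{g(t)}F(t,\cdot)>0$ and $\{F(t,\cdot)=0\}=\partial B$ for every $t$.
\end{lmm}

\begin{proof}
Put $\rho=|z|^2-r^2$. By continuity there is $\delta>0$ such that $\Hess_{g(t)}\rho>0$ on $\{\rho\ge-2\delta\}$ for all $t$. After multiplying $f$ by a small positive number and subtracting $\delta$, we have $|f+\delta|<\delta/2$. Take a smooth convex $\kappa$ with $\kappa(\tau)=\max(\tau,0)$ for $|\tau|\ge\delta/4$, and set $F_0=f+\kappa(\rho-f)$ on $\{|z|\le r\}$. We have $0\le\kappa'\le1$, and $\kappa'(\rho-f)=0$ where $\rho\le-2\delta$. Therefore
\[
\Hess F_0=(1-\kappa')\Hess f+\kappa'\Hess\rho+\kappa''\,d(\rho-f)\otimes d(\rho-f)>0 .
\]
Near $|z|=r$ we have $F_0=\rho$, and we extend $F_0$ by $\rho$. Then $F=F_0+r^2-(R+1)^2$ vanishes on $\partial B$. It is negative inside, because it has no interior maximum.
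\end{proof}

\subsection{Reduction to a finite time interval}

For use in the appendix we allow the slightly more general operator
\begin{equation}\label{eq:PX}
P=D_t+\Delta_{g(t)}+X\cdot D_z+V,
\end{equation}
where $X(t,z)$ is a smooth real vector field on $\R^n$ that vanishes if $|t|\ge T$ or $|z|\ge R$. For Theorem~\ref{thm:main} one may take $X=0$ throughout.

Let $\|\cdot\|$ be the norm of $L^2(\R^n)$, and let $\la\cdot,\cdot\ra_t$ be the inner product defined by the volume form of $g(t)$. It gives a uniformly equivalent norm. For this inner product $\Delta_{g(t)}$ is self-adjoint with domain $H^2$, and $X\cdot D_z$ is symmetric up to a bounded function. Thus $|\partial_t\la u,u\ra_t|\le C\|u\|(\|u\|+\|Pu\|)$ for $u\in C(\R;H^2)\cap C^1(\R;L^2)$, and Gronwall's inequality gives
\begin{equation}\label{eq:energy}
\sup_{|t|\le T}\|u(t)\|\le C\Big(\|u(-T)\|+\int_{-T}^T\|Pu(t)\|\,dt\Big).
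\end{equation}
For every $u(-T)\in H^2$ the equation $Pu=0$ has a solution in this class \cite{Kato}. By \eqref{eq:energy}, the map $U(t):u(-T)\mapsto u(t)$ extends boundedly to $L^2$. We write $U=U(T)$.

For $\pm t\ge T$ a solution has the form $e^{-it\Delta_0}v_\pm$. The explicit free kernel shows that \eqref{eq:profile} holds with $f_\pm=\mathcal Fv_\pm$, where $\mathcal F$ is the Fourier transform. Hence $S=\mathcal Fe^{iT\Delta_0}Ue^{iT\Delta_0}\mathcal F^{-1}$, and
\begin{equation}\label{eq:SU}
S_1-S_2\text{ is compact}\quad\Longleftrightarrow\quad U_1-U_2\text{ is compact}.
\end{equation}

\section{The Gaussian beam}

\subsection{The construction}\label{subsec:construction}

Let $P$ be as in \eqref{eq:PX}, and let $p(t,z,\zeta)=|\zeta|^2_{g(t)}$. Fix $t_0\in(-T,T)$, a point $z_0\in\partial B$ and an inward unit vector $\zeta_0$. Solve
\[
\dot x=p_\zeta,\qquad\dot\xi=-p_z,\qquad(x(0),\xi(0))=(z_0,\zeta_0).
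\]
Here a dot is $d/ds$, and subscripts denote derivatives of $p$ evaluated at $(t_0,x(s),\xi(s))$. The curve $x(s)$ is a geodesic of $g(t_0)$ with speed $2$, and along it $p=1$ and $\xi\cdot\dot x=2$. Since $g(t_0)$ is non-trapping, we can fix $L>0$ with $x(L)\notin B$. On each of the half-lines $s\le0$ and $s\ge L$, the curve is a straight ray in $\{|z|\ge R+1\}$. So, with $\la s\ra=(1+s^2)^{1/2}$,
\begin{equation}\label{eq:far}
|z-x(s)|\ge c\la s\ra\qquad\text{for }|z|\le R,\ s\notin(0,L).
\end{equation}
All constants $c,C>0$ may depend on these choices, but not on $s$, $z$ or the parameter $h\in(0,1]$ below.

Let the complex $n\times n$ matrices $Y(s),N(s)$ solve the linearized system
\[
\dot Y=p_{\zeta z}Y+p_{\zeta\zeta}N,\qquad\dot N=-p_{zz}Y-p_{z\zeta}N,\qquad Y(0)=\Id,\quad N(0)=i\,\Id .
\]
This system is real and Hamiltonian, so it preserves the relations $Y^\top N-N^\top Y=0$ and $Y^*N-N^*Y=2i\,\Id$. The second gives $|v|^2\le|Yv|\,|Nv|$ for $v\in\mathbb C^n$, so $Y$ is invertible and $\|Y^{-1}\|\le\|N\|$. It follows that $M=NY^{-1}$ is symmetric and satisfies
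\begin{gather}
\im M=(YY^*)^{-1}>0,\qquad\|M\|\le\|N\|^2,\label{eq:M}\\
\dot M+p_{zz}+p_{z\zeta}M+Mp_{\zeta z}+Mp_{\zeta\zeta}M=0.\label{eq:riccati}
\end{gather}
Writing $y=z-x(s)$, define
\begin{align}
\varphi(s,z)&=s+\xi(s)\cdot y+\tfrac12M(s)y\cdot y,\notag\\
b(s,z)&=i\Delta_{g(t_0)}\varphi+X(t_0,z)\cdot\partial_z\varphi+s\,(\partial_tp)(t_0,z,\partial_z\varphi),\label{eq:b}\\
a(s)&=\exp\Big(-i\int_0^sb(s',x(s'))\,ds'\Big).\notag
\end{align}
The beam, in the fast time $s$ and in the true time $t=t_0+hs$, is
\[
w_h(s,z)=h^{-n/4}a(s)e^{i\varphi(s,z)/h},\qquad u_h(t,z)=w_h\Big(\frac{t-t_0}h,z\Big).
\]
Its mass
\begin{equation}\label{eq:mass}
\mu(s):=\|w_h(s)\|^2=\pi^{n/2}|a(s)|^2\big(\det\im M(s)\big)^{-1/2}
\end{equation}
is positive and independent of $h$. For fixed $s$, this mass concentrates at $x(s)$ as $h\to0$.

\subsection{The error estimate}

\begin{prop}\label{prop:beam}
We have $P_0u_h=0$ for $t\le t_0$ and for $t\ge t_0+hL$. Moreover,
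\begin{equation}\label{eq:beam}
\|Uu_h(-T)-u_h(T)\|\le Ch^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Direct differentiation gives, with $t=t_0+hs$,
\begin{equation}\label{eq:identity}
h^2Pu_h=\Big[\partial_s\varphi+p(t,z,\partial_z\varphi)+h\Big(i\Delta_{g(t)}\varphi+X(t,z)\cdot\partial_z\varphi-b(s,x(s))\Big)+h^2V\Big]u_h .
\end{equation}
Put $E(s,z)=\partial_s\varphi+p(t_0,z,\partial_z\varphi)$, that is,
\[
E=1-\xi\cdot\dot x+(\dot\xi-M\dot x)\cdot y+\tfrac12\dot My\cdot y+p(t_0,x+y,\xi+My).
\]
In the Taylor expansion of $E$ at $y=0$, the constant term is $1-2+1=0$. The linear term vanishes by Hamilton's equations, and the quadratic term vanishes by \eqref{eq:riccati}.

\emph{The crossing: $0\le s\le L$.} Since $E$ grows at most quadratically, $|E|\le C|y|^3$ for all $y$. Since $b=-i\tr M$ for $|z|\ge R$, the function $b$ is uniformly Lipschitz in $z$. Expand the coefficients in \eqref{eq:identity} about $t_0$, recalling that they depend on $t$ only for $|z|\le R$. The bracket becomes
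\[
E+h\big(b(s,z)-b(s,x(s))\big)+O(h^2)=O\big(|y|^3+h|y|+h^2\big).
\]
As $|u_h|\le Ch^{-n/4}e^{-c|y|^2/h}$, we get $\|Pu_h(t)\|\le Ch^{-2}h^{3/2}$. Therefore
\[
\int_{t_0}^{t_0+hL}\|Pu_h(t)\|\,dt\le Ch^{1/2}.
\]

\emph{The half-lines: $s\le0$ and $s\ge L$.} Here $P=P_0$ near $z=x(s)$, at all times. So $\partial_s\varphi+|\partial_z\varphi|^2$ agrees with $E$ near $y=0$. Being a quadratic polynomial in $y$, it vanishes identically. Also $i\Delta_0\varphi=-i\tr M=b(s,x(s))$. Formula \eqref{eq:identity}, with the coefficients of $P_0$ in place of those of $P$, now shows that $P_0u_h=0$.

Hence $Pu_h=(P-P_0)u_h$ is supported in $\{|z|\le R\}$. On each half-line $\dot N=0$ and $\dot Y=2N$, so \eqref{eq:M} shows that $M$ is bounded and $\im M\ge c\la s\ra^{-2}$. The mass of a free solution is constant, so $a$ is bounded by \eqref{eq:mass}. By \eqref{eq:far}, we have $\im\varphi=\frac12(\im M)y\cdot y\ge c$ for $|z|\le R$. Consequently
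\[
\|Pu_h(t)\|\le Ch^{-n/4-2}\la s\ra^2e^{-c/h}.
\]
For $|t|\le T$ we have $|s|\le2T/h$, so this is exponentially small.

Altogether $\int_{-T}^T\|Pu_h\|\,dt\le Ch^{1/2}$. Applying \eqref{eq:energy} to $U(t)u_h(-T)-u_h(t)$ gives \eqref{eq:beam}.
\end{proof}

\begin{coro}\label{cor:compare}
Let $P_1,P_2$ be of the form \eqref{eq:PX}, and let $w_h^1,w_h^2$ be their beams for the same $t_0,z_0,\zeta_0$ and a common $L$. If $U_1-U_2$ is compact, then
\[
\lim_{h\to0}\|w_h^1(s)-w_h^2(s)\|=0\qquad\text{for every }s\ge L .
\]
\end{coro}

\begin{proof}
At time $t_0$ both beams equal
\[
G_h(z)=h^{-n/4}e^{i\zeta_0\cdot(z-z_0)/h-|z-z_0|^2/2h}.
\]
This is bounded in $L^2$ and tends to zero in $L^1$, so it tends to zero weakly in $L^2$. Both beams are free solutions for $t\le t_0$. At time $-T$ they therefore both equal $v_h=e^{i(T+t_0)\Delta_0}G_h$, which also tends weakly to zero. Both are again free solutions for $t\ge t_0+hL$, where the norm of their difference is constant. For small $h$, then, \eqref{eq:beam} gives
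\[
\|w_h^1(s)-w_h^2(s)\|=\|u_h^1(T)-u_h^2(T)\|\le\|(U_1-U_2)v_h\|+Ch^{1/2},
\]
and the right side tends to zero by compactness.
\end{proof}

\section{Determining the metric}

\subsection{Determining the lens data}

This step needs no convex function and works in every dimension.

\begin{prop}\label{prop:lens}
If $S_1-S_2$ is compact, then $g_1(t)$ and $g_2(t)$ have the same lens data on $B$ for every $t$.
\end{prop}

\begin{proof}
The claim is trivial for $|t|\ge T$. Take $t_0,z_0,\zeta_0$ as in Section~\ref{subsec:construction}, and let $x_1,x_2$ be the two geodesics. If $x_1(s)\ne x_2(s)$ for some $s\ge L$, the two beams concentrate at different points, and so
\[
\|w_h^1(s)-w_h^2(s)\|^2\longrightarrow\mu_1(s)+\mu_2(s)>0 .
\]
This contradicts \eqref{eq:SU} and Corollary~\ref{cor:compare}. Thus for $s\ge L$ the geodesics are the same straight ray with the same parametrization. Following that ray backwards until it meets $\partial B$, we see that they leave $B$ at the same point, in the same direction and at the same parameter $s_+$. Both have length $2s_+$ in $B$.
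\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|t|<T$. Proposition~\ref{prop:lens}, Lemma~\ref{lem:convex} and Theorem~\ref{thm:SUV} give a diffeomorphism $\psi_t$ of $B$ that fixes $\partial B$ pointwise and satisfies $g_1(t)=\psi_t^*g_2(t)$. (If it is $g_2$ that admits a convex function, exchange the metrics and take the inverse.) This isometry preserves the inward unit normals at $\partial B$, and so it fixes the radial geodesics in the Euclidean shell $R\le|z|\le R+1$. We extend it to $\R^n$ by the identity, and we put $\psi_t=\Id$ for $|t|\ge T$.

It remains to prove smoothness in $(t,z)$. Let $\Phi^{j,t}_s$ be the geodesic flow of $g_j(t)$ on $T\R^n$, and let $\pi$ be the projection to $\R^n$. Given $(t_*,z_*)\in\R^{1+n}$, choose $v\ne0$ and $s$ such that $\Phi_s^{1,t_*}(z_*,v)$ lies over $\{|z|>R\}$. The same is then true for all $(t,z)$ near $(t_*,z_*)$. The map $d\psi_t$ intertwines the two flows and is the identity over $\{|z|>R\}$. For such $(t,z)$ we obtain
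\[
\psi_t(z)=\pi\,\Phi^{2,t}_{-s}\,\Phi^{1,t}_s(z,v),
\]
which is smooth in $(t,z)$. So $\psi(t,z)=(t,\psi_t(z))$ is a smooth bijection with invertible differential, and it is an admissible diffeomorphism.

Finally, composing the function of Lemma~\ref{lem:convex} with $\psi$ or $\psi^{-1}$ gives a convex function for the other family.
\end{proof}

\appendix

\section{The forward problem: which diffeomorphisms are invisible}\label{app:forward}

\subsection{The phase shift of a diffeomorphism}

Suppose that $g_1=\psi^*g_2$ with $\psi$ admissible, and let $X=(\partial_t\psi_t)\circ\psi_t^{-1}$ be its velocity field. By the chain rule, $P_1(u\circ\psi)=(\tilde P_1u)\circ\psi$, where
\begin{equation}\label{eq:tildeP}
\tilde P_1=D_t+\Delta_{g_2(t)}+X\cdot D_z+V_1\circ\psi^{-1}.
\end{equation}
Since $\psi_{\pm T}=\Id$, the evolution of $\tilde P_1$ from $-T$ to $T$ is still $U_1$. Let $X_t^\flat=g_2(t)(X,\cdot)$. For the geodesic $\gamma$ of $g_2(t_0)$ starting from $(z_0,\zeta_0)$, put
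\[
\Theta(t_0,z_0,\zeta_0)=\int_0^LX(t_0,x(s))\cdot\xi(s)\,ds=\frac12\int_\gamma X^\flat_{t_0}.
\]

\begin{prop}\label{prop:phase}
If $S_1-S_2$ is compact, then $\Theta$ vanishes identically.
\end{prop}

\begin{proof}
The operators $\tilde P_1$ and $P_2$ have the same metric. Their beams therefore have the same phase $\varphi$, and their functions $b$ in \eqref{eq:b} differ only by the term containing $X$. Hence $w_h^1(L)=e^{-i\Theta}w_h^2(L)$. Corollary~\ref{cor:compare} and \eqref{eq:mass} give $\Theta\in2\pi\Z$. The condition $x(L)\notin B$ is open in $t_0$, so $\Theta$ is continuous in $t_0\in[-T,T]$. It is zero at $t_0=-T$, and hence zero for all $t_0$.
\end{proof}

\begin{example}\label{ex:counter}
Choose real functions $\theta\in C_c^\infty((-T,T))$ and $\beta\in C_c^\infty(\{|z|<R\})$ with $\theta(0)=0$, $\theta'(0)=1$ and $\int_\R\beta(re_1)\,dr=1$, where $e_1=(1,0,\dots,0)$. For small $\epsilon>0$,
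\[
\psi_t(z)=z+\epsilon\,\theta(t)\beta(z)e_1
\]
defines an admissible diffeomorphism. Let $g_2=g_0$, $g_1=\psi^*g_0$ and $V_1=V_2=0$. Both families are non-trapping and admit convex functions. At $t_0=0$ we have $X=\epsilon\beta e_1$, so $\Theta=\epsilon/2$ along the first coordinate axis. By Proposition~\ref{prop:phase}, $S_1-S_2$ is not compact.
\end{example}

This contradicts the `if' direction of \cite[Theorem~1.3]{Jia}. The argument in \cite[Appendix~A]{Jia} identifies the transport equations of $P_1$ and $P_2$ through the cotangent lift of $\psi$. That lift, however, turns $\tau+|\zeta|_{g_1}^2$ into $\tau+X\cdot\zeta+|\zeta|^2_{g_2}$. The extra term does not change the geodesics, but it does enter the transport equation for the leading amplitude.

\subsection{Local compactness}

The next lemma will show that potentials change the scattering map only by a compact operator. It uses the classical pseudodifferential calculus \cite[Section~18.1]{Hor} for operators with compactly supported kernels. We need the principal symbol of a commutator, the compactness on $L^2$ of operators of negative order, and the fact that an operator of order $0$ with principal symbol $e$ has norm at most $\sup|e|$ modulo compact operators.

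\begin{lmm}\label{lem:local}
Let $P$ be as in \eqref{eq:P}, let $v_k\to0$ weakly in $L^2$, and let $u_k(t)=U(t)v_k$. Then $u_k\to0$ in $L^2([-T,T]\times\{|z|\le R\})$.
\end{lmm}

\begin{proof}
Take a smooth $\chi$ supported in $B$, with $0\le\chi\le1$ and $\chi=1$ for $|z|\le R$. Since the metrics are non-trapping, compactness gives $\ell$ such that every unit speed geodesic of every $g(t)$ spends time at most $\ell$ in $B$. For $\zeta\ne0$, let $\gamma(r)$ be the unit speed geodesic of $g(t)$ starting at $z$ with codirection $\zeta$. For $\Lambda>0$ put
\[
q=-\frac1{2|\zeta|_{g(t)}}\int_0^\Lambda\Big(1-\frac r\Lambda\Big)\chi(\gamma(r))\,dr,\qquad e=\frac1\Lambda\int_0^\Lambda\chi(\gamma(r))\,dr .
\]
These functions of $(t,z,\zeta)$ are smooth, compactly supported in $z$, and homogeneous in $\zeta$ of degrees $-1$ and $0$. We have $0\le e\le\ell/\Lambda$. The Hamilton field $H_p$ of $p(t,\cdot,\cdot)$ moves along geodesics with speed $2|\zeta|_{g(t)}$, so an integration by parts gives $H_pq=\chi-e$.

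Let $Q(t)$ be a smooth family of operators of order $-1$ with principal symbol $q$ and with kernels supported in a fixed compact set. Then $i[\Delta_{g(t)},Q]$ has principal symbol $\chi-e$. For an $H^2$ solution of $Pu=0$ it follows that
\[
\frac d{dt}\la Qu,u\ra_t=\la\chi u,u\ra_t-\la A(t)u,u\ra_t ,
\]
where $A(t)$ is a smooth family of operators of order $0$, with compactly supported kernels and principal symbol $e$. Indeed, the terms coming from $\partial_tQ$, from $V$ and from the derivative of the volume form all have order $-1$.

Integrate this identity over $[-T,T]$, extend it to $L^2$ data by density, and apply it to $u_k$. The functions $u_k(t)$ are uniformly bounded in $L^2$ and tend weakly to zero for each $t$. Since $Q(\pm T)$ is compact, the boundary terms tend to zero. For each $t$ we also have $\limsup_k\|A(t)u_k(t)\|\le C\ell/\Lambda$, with $C$ independent of $t$ and $\Lambda$. The integrands are uniformly bounded for fixed $\Lambda$, so Fatou's lemma gives
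\[
\limsup_{k\to\infty}\int_{-T}^T\la\chi u_k,u_k\ra_t\,dt\le C\ell/\Lambda .
\]
Now let $\Lambda\to\infty$.
\end{proof}

\subsection{The proof of the equivalence}

We quote the injectivity of the ray transform on one-forms. It is the scalar case, with no Higgs field, of a theorem of Paternain, Salo, Uhlmann and Zhou.

\begin{thm}[{\cite[Theorem~1.1]{PSUZ}}]\label{thm:PSUZ}
Let $\Omega$ be a compact Riemannian manifold of dimension at least $3$, with strictly convex boundary and a smooth strictly convex function. If a smooth real one-form integrates to zero over every maximal geodesic, then it equals $d\phi$ for a smooth real $\phi$ vanishing on $\partial\Omega$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Suppose that $S_1-S_2$ is compact. By Theorem~\ref{thm:main}, $g_1=\psi^*g_2$ and $g_2$ admits a convex function. Proposition~\ref{prop:phase}, Lemma~\ref{lem:convex} and Theorem~\ref{thm:PSUZ} give $X_t^\flat=d\phi(t,\cdot)$ on $B$, with $\phi=0$ on $\partial B$. Since $X$ vanishes where $|z|\ge R$ or $|t|\ge T$, so does $\phi$, and we extend it by zero. The formula
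\[
\phi(t,z)=-\int_0^\infty X_t^\flat|_{z+re_1}(e_1)\,dr
\]
shows that $\phi$ is smooth in $(t,z)$. This proves \eqref{eq:gradient}.

Conversely, suppose that $g_1=\psi^*g_2$ and $X=\nabla_{g_2(t)}\phi$. The operator $e^{i\phi/2}\Delta_{g_2(t)}e^{-i\phi/2}$ differs from $\Delta_{g_2(t)}-X\cdot D_z$ by a function. So \eqref{eq:tildeP} gives
\[
e^{i\phi/2}\tilde P_1e^{-i\phi/2}=P_2+W,
\]
where $W$ is a smooth function supported in $[-T,T]\times\{|z|\le R\}$. Since $\phi=0$ at $t=\pm T$, the evolution of $P_2+W$ from $-T$ to $T$ is $U_1$. Apply \eqref{eq:energy}, for the operator $P_2+W$, to the difference of the solutions of $(P_2+W)u=0$ and $P_2u=0$ with the same data $v$. This gives
\[
\|(U_1-U_2)v\|\le C\int_{-T}^T\|W(t)U_2(t)v\|\,dt,
\]
first for $v\in H^2$ and then for all $v\in L^2$. By Lemma~\ref{lem:local}, the right side tends to zero along every sequence that tends weakly to zero. Hence $U_1-U_2$ is compact, and by \eqref{eq:SU} so is $S_1-S_2$.
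\end{proof}

\end{document}
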